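\documentclass[a4paper]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,stmaryrd,enumitem,hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{theo}{Theorem}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Qp{\mathbb{Q}_p}
\def\Zp{\mathbb{Z}_p}
\def\Af{\mathbb{A}_F^{\infty}}
\def\Aft{(\mathbb{A}_F^{\infty})^{\times}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\fa{\mathfrak{a}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\V{\mathbf{V}}
\def\cV{\check{\mathbf{V}}}
\def\GQp{G_{\Qp}}
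\def\rbar{\overline{r}}
\def\rhobar{\overline{\rho}}
\def\Rinf{R_{\infty}}
\def\Rinv{R_{\infty}^{\mathrm{inv}}}
\def\Rloc{R^{\mathrm{loc}}}
\def\Minf{M_{\infty}}
\def\Oinf{\mathcal{O}_{\infty}}
\def\pila{\pi_{\mathrm{l.alg}}}
\def\ctimes{\mathbin{\hat{\otimes}}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gk}{gk}
\def\Homc{\Hom^{\mathrm{cont}}}

\title[Modularity of 2-adic deformation rings]{A short proof of the modularity of 2-adic potentially semi-stable deformation rings}
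\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tung's theorem that patched modules of quaternionic forms have full support on the potentially semi-stable deformation rings at $p=2$. The finiteness needed for Colmez's functor is read off from its definition, and a growth estimate then shows that no fibre of the patched module vanishes. Ordinary points are treated as limits of points that are not de Rham. The proof uses no extension groups of mod $p$ representations of $\GL_2(\Qp)$, no eigenvarieties, no Hida families and no base change.
\end{abstract}

\maketitle

\section*{Introduction}
A cuspidal eigenform $f$ of weight at least $2$ gives, for each prime $p$, a two-dimensional $p$-adic representation $\rho_f$ of $\Gal(\overline{\Q}/\Q)$. It is irreducible and odd, it ramifies at finitely many primes, and at $p$ it is de Rham with distinct Hodge--Tate weights. Fontaine and Mazur \cite{FM} predicted that these properties characterize the twists of the $\rho_f$. We are concerned with the following case of their conjecture.

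\begin{theo}[Kisin, Pa\v{s}k\=unas, Hu--Tan, Tung]
Suppose that $\rho$ has the properties just listed and that its reduction $\rhobar$ is modular. If $p>2$, suppose that $\rhobar$ is absolutely irreducible over $\Q(\zeta_p)$, and if $p=2$, that its image is not solvable. Then $\rho$ is a twist of some $\rho_f$.
\end{theo}

The Taylor--Wiles--Kisin method turns this into a question about supports. A Hodge type and an inertial type are encoded in a representation $\sigma$ of $\GL_2(\Zp)$. Patching gives a finite module $\Minf(\sigma^{\circ})$ over a ring $\Rinf(\sigma)$ built from the local deformation ring of type $\sigma$. Its support is a union of irreducible components, and one has to show that none is missing. Kisin \cite{Kis09} related this to the Breuil--M\'ezard conjecture \cite{BM} and proved most cases with the $p$-adic local Langlands correspondence. Further cases are due to Pa\v{s}k\=unas \cite{Pas15,Pas16} and Hu--Tan \cite{HT}. Tung \cite{TunA,TunB} found an argument covering all local residual representations. The main theorem of \cite{TunB} is the following, and our purpose is to give a simpler proof of it.

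\begin{theor}[Tung]\label{thm:A}
Let $p=2$ split completely in the totally real field $F$, and let $\Minf$ be the patched module attached to a modular $\rhobar:G_F\to\GL_2(k)$ with non-solvable image (Sect.~\ref{sec:patched}). For every locally algebraic type $\sigma$, the support of $\Minf(\sigma^{\circ})$ is the whole of $\Spec\Rinf(\sigma)$.
\end{theor}

There is no condition on $\rhobar$ at the places above $2$. The proof in \cite{TunB} has three parts. Colmez's functor is shown to take $\Minf$ to a finite module, by computing extension groups in the exceptional block and in a quotient category. This module is shown to have full support, by means of a patched eigenvariety with varying determinant and the results of \cite{EP}. That settles the non-ordinary components. The ordinary ones need partial Hida families, a second patching argument, an ordinary $R=\mathbb{T}$ theorem and solvable base change.

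We replace each of the three parts by a short argument, working at one place above $p$ at a time.
\begin{enumerate}
\item Let $\V$ be Colmez's functor. If $\pi$ is an admissible mod $p$ representation without $\SL_2(\Qp)$-invariants, then the length of the socle of $\V(\pi)$ is at most the dimension of the pro-$p$ Iwahori invariants of $\pi$ (Proposition \ref{prop:socle}). This comes straight from the definition of $\V$, for all blocks at once, and it gives the finiteness.
\item A representation of finite length has Gelfand--Kirillov dimension at most one. So the patched module is too large to be supported on a proper closed subset of the unrestricted deformation space, which is irreducible (Proposition \ref{prop:nonzero}).
\item An ordinary point is a $p$-adic limit of non-split reducible points at which the two Hodge--Tate weights come in the opposite order. These points are not de Rham, so their Banach space representations contain no locally algebraic type. This excludes one of the two principal series that could occur as a subrepresentation. The other one therefore occurs, and it persists in the limit, where it has the locally algebraic vectors we want.
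\end{enumerate}
The outcome is a local statement, valid for every $p$, in which the ordinary and non-ordinary cases look the same. To a point $y$ are attached a representation $r_y$ of $\GQp$ and a Banach space representation $\Pi_y$ of $\GL_2(\Qp)$. Write $r_y^+$ for $r_y$ if it is irreducible, and for its subcharacter of larger weight otherwise.

\begin{theor}\label{thm:B}
Let $M$ and $\q$ be as in Sect.~\ref{sec:axioms}, and let $y$ be a point vanishing on $\q$ such that $r_y$ is regular de Rham and not exceptional. Then $\Pi_y$ contains the irreducible Banach space representation $\Pi(r_y^+)$ corresponding to $r_y^+$.
\end{theor}

Apart from standard facts, we quote three things. The first is the construction of $\Minf$ with its formal properties, which is needed to state Theorem \ref{thm:A}. The second is the $p$-adic local Langlands correspondence for irreducible objects, with its locally algebraic vectors. Both are inputs of \cite{TunB} too. The third is the irreducibility of the unrestricted local deformation ring \cite{BIP}, a result of pure deformation theory, which takes the place of the case-by-case irreducibility results quoted in \cite{TunB}.

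Several of the ideas are borrowed. The plan of applying $\V$ to $\Minf$, controlling the result on a dense set of crystabelline vectors and then using Nakayama's lemma is Tung's. The density argument goes back to \cite{Eme11,CDP}. Pan \cite{Pan} obtained a similar finiteness from the structure of blocks; that structure is now available for $p=2$ by \cite{PT}, which relies on the extension computations of \cite{TunB}. The comparison of Krull and Gelfand--Kirillov dimensions follows \cite{GN,Pan,Pas22}. The way we produce Iwahori invariants is taken from \cite{Pas07}, and Proposition \ref{prop:socle} is close to the reconstruction of $\pi$ from its $(\varphi,\Gamma)$-module in \cite{Col,CD}. The cup product in Proposition \ref{prop:approx} is that of Greenberg and Stevens \cite{GS}. The closest argument to (3) that we know is in \cite{OAI}, where the order of the two characters is also carried along a family. There it is read off from classical points, supplied by a modularity theorem of Thorne \cite{Tho}. Here it is forced by non-classical points, and no modularity theorem enters.

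Sects.~\ref{sec:rep} and \ref{sec:gal} contain the local preparations on the two sides of the correspondence. Sect.~\ref{sec:patch} recalls the patched module. Theorem \ref{thm:B} is proved in Sect.~\ref{sec:pLL} and Theorem \ref{thm:A} in Sect.~\ref{sec:main}.

\section*{Notations}
The prime $p$ is arbitrary except in Sects.~\ref{sec:patch} and \ref{sec:main}, where $p=2$. The coefficient field $E$ is finite over $\Qp$, with integers $\O$, uniformizer $\varpi$ and residue field $k$. We enlarge it when convenient. Pontryagin duals are denoted by $(\cdot)^{\vee}$ and continuous $\O$-linear duals by $(\cdot)^d$. A \emph{point} of a complete local noetherian $\O$-algebra $A$ is an $\O$-algebra map $y:A\to\O_y$ to the integers of a finite extension $E_y$ of $E$.

Put $G=\GL_2(\Qp)$ and $K=\GL_2(\Zp)$. Let $Z$ be the center, $B$ the upper triangular subgroup and $I_1$ the pro-$p$ Iwahori subgroup. The local correspondences are normalized as in \cite{CDP}. Thus the cyclotomic character $\varepsilon$ has weight $1$ and corresponds to $x\mapsto x|x|$. The other usual conventions twist all our Galois representations by one fixed character. We fix a locally algebraic character $\zeta:\Qp^{\times}\to\O^{\times}$. Smooth and Banach space representations of $G$, and the types below, have central character $\zeta$. Two-dimensional representations of $\GQp$ have determinant $\zeta\varepsilon$.

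For integers $\lambda_1\geq\lambda_2$ put $W_{\lambda}=\Sym^{\lambda_1-\lambda_2}E^2\otimes\det^{\lambda_2}$. For an inertial type $\tau$, let $\sigma(\tau)$ and $\sigma^{cr}(\tau)$ be Henniart's representations of $K$ \cite[Appendix]{BM}. A \emph{(locally algebraic) type} is a representation $\sigma=W_{\lambda}\otimes\sigma(\tau)$ or $W_{\lambda}\otimes\sigma^{cr}(\tau)$, and $\sigma^{\circ}$ denotes a $K$-stable lattice in it. A representation $r$ of $\GQp$ has type $\sigma$ if it is potentially semi-stable (in the second case, potentially crystalline) with weights $\lambda_2,\lambda_1+1$ and inertial type $\tau$. We call $\sigma$ a \emph{principal series type} if $\tau$ is a sum of two distinct characters of $\Zp^{\times}$.

A de Rham representation $r$ is \emph{regular} if its weights are distinct. We call it \emph{exceptional} if it is a twist of a crystalline representation whose Frobenius eigenvalues have ratio $1$ or $p^{\pm1}$. Representations of principal series type are not exceptional. For $r$ regular and not exceptional, $\pila(r)$ is the tensor product of $W_{\lambda}$ with the irreducible smooth representation attached to the Weil--Deligne representation of $r$. It contains $\sigma$ whenever $r$ has type $\sigma$.

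We shall use the following consequence of \cite[3.8]{BK}.
\begin{itemize}
\item[$(*)$] Let $0\to\chi'\to r\to\chi''\to0$ be a non-split extension of de Rham characters. If the weight of $\chi'$ is smaller than that of $\chi''$, then $r$ is not de Rham.
\end{itemize}
So if $r$ is regular de Rham and reducible, its constituent of larger weight is a subrepresentation, which we denote by $r^+$. If $r$ is absolutely irreducible we put $r^+=r$.

\section{Preliminaries in representation theory}\label{sec:rep}
\subsection{Colmez's Montreal functor}
Colmez's functor $\V$ is exact, covariant and $\O$-linear. It takes smooth $\O$-torsion representations of $G$ of finite length to finite $\O[\GQp]$-modules. We extend it by direct limits to locally finite representations. These include the admissible ones \cite[Theorem 2.3.8]{Eme10}. We need two facts from its construction \cite[Theorem 0.10 and \S\S IV.1--IV.3]{Col}; see also \cite{Eme08}. Let $P^+$ be the monoid $\mat{\Zp-\{0\}}{\Zp}{0}{1}$.
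\begin{enumerate}[label=(V\arabic*)]
\item If $\pi$ has finite length and $\V(\pi)=0$, then $\pi$ is finite. As $\SL_2(\Qp)$ has no proper open normal subgroup, it acts trivially on every locally finite representation killed by $\V$.
\item Let $\pi$ be a $k$-representation of finite length. Choose a large enough finite $K$-stable subspace $W$ generating $\pi$, and put $\pi^+=\sum_{g\in P^+}gW$. Then $(\pi^+)^{\vee}$ is finitely generated over $k\br{X}$, where $1+X=\mat{1}{1}{0}{1}$, and $\mathbf{D}(\pi)=(\pi^+)^{\vee}[1/X]$ is an \'etale $(\varphi,\Gamma)$-module. The group $\Gamma$ acts through $\mat{\Zp^{\times}}{0}{0}{1}$, and the canonical left inverse $\psi$ of $\varphi$ is induced by the transpose of $\mat{p}{0}{0}{1}$. The Galois representation attached to $\mathbf{D}(\pi)$ by Fontaine is the Tate dual of $\V(\pi)$.
\end{enumerate}

\subsection{A bound for the socle}
\begin{prop}\label{prop:socle}
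Let $\pi$ be an admissible $k$-representation of $G$.
\begin{enumerate}
\item If $\pi^{\SL_2(\Qp)}=0$, then the socle of $\V(\pi)$ has length at most $\dim_k\pi^{I_1}$.
\item If $\V(\pi)$ is finite, then $\pi$ has finite length.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $\pi$ has finite length. A direct sum of $m$ non-zero subrepresentations of $\V(\pi)$ gives a surjection $\mathbf{D}(\pi)\to D_1\oplus\dots\oplus D_m$ of \'etale $(\varphi,\Gamma)$-modules with all $D_i\neq0$. Let $L_i$ be the image of $(\pi^+)^{\vee}$ in $D_i$. The map onto $L_i$ commutes with $X$, $\Gamma$ and $\psi$, so $U_i=L_i^{\vee}$ is a non-zero $P^+$-stable subspace of $\pi^+$.

We claim that the sum of the $U_i$ is direct. The map $(\pi^+)^{\vee}\to\bigoplus L_i$ becomes surjective on inverting $X$, so its cokernel is finite. Dually, the kernel $U_0\subset\pi^{\oplus m}$ of $\bigoplus U_i\to\pi$ is finite. Elements of $P^+$ act on $U_0$ injectively, hence bijectively. So $U_0$ is a finite smooth representation of the group $\mat{\Qp^{\times}}{\Qp}{0}{1}$. The kernel of this action is open and normal, so it contains $\mat{1}{\Qp}{0}{1}$. This subgroup and any non-trivial lower unipotent matrix generate $\SL_2(\Qp)$. By smoothness $U_0$ is fixed by $\SL_2(\Qp)$, and therefore $U_0=0$.

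It remains to see that $U_i$ contains a non-zero vector fixed by $I_1$. Take $0\neq v\in U_i$. For large $n$ the vector $v'=\mat{p^n}{0}{0}{1}v$ is fixed by $\mat{1}{0}{p\Zp}{1}$. The Iwahori decomposition gives $I_1v'=(I_1\cap B)v'$, which lies in $U_i$ because $I_1\cap B\subset P^+Z$. The span of $I_1v'$ is a non-zero smooth $k$-representation of a pro-$p$ group, so it has a non-zero fixed vector.

(2) Choose $\pi_0\subset\pi$ of finite length with $\V(\pi_0)=\V(\pi)$. By (V1), $\SL_2(\Qp)$ acts trivially on $\pi/\pi_0$, and so does an open subgroup of $Z$. Since $\pi/\pi_0$ is admissible, it is finite.
\end{proof}

\subsection{Gelfand--Kirillov dimension}\label{sec:gk}
Let $H$ be the kernel of $\SL_2(\Zp)\to\SL_2(\Z/p^2)$. It is a uniform group, and it embeds as an open subgroup of $K/(K\cap Z)$. Fix $s\geq0$, and let $\n$ be the maximal ideal of
\[
\Lambda=k\br{u_1,\dots,u_s}\br{H}=k\br{\Zp^s\times H}.
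\]
The $\n$-adic graded ring of $\Lambda$ is a polynomial ring in $s+3$ variables \cite[Theorem 7.24]{DDMS}. In particular $\Lambda$ is a domain. For a finitely generated $\Lambda$-module $Y$, let $\gk Y$ be the least $e\geq0$ such that $\dim_kY/\n^jY=O(j^e)$. For $Y\neq0$ this is the Krull dimension of the graded module of any good filtration of $Y$. Hence it does not increase on passing to a submodule.

\begin{lemma}\label{lem:gk}
Let $Y$ be a finitely generated $\Lambda$-module.
\begin{enumerate}
\item If $Y$ is a non-zero submodule of a free module, then $\gk Y=s+3$.
\item If $f\in\End_{\Lambda}(Y)$ is nilpotent on $Y/\n Y$, then $\gk Y\leq\gk(Y/fY)+1$.
\item If $Y$ is, as an $H$-module, dual to a $k$-representation $\pi$ of $G$ of finite length, then $\gk Y\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $Y$ contains a copy of $\Lambda$.

(2) If $f^cY\subset\n Y$, then $f^{cj}$ kills $Y/\n^jY$. Filtering by powers of $f$, we get
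\[
\dim_kY/\n^jY\leq cj\cdot\dim_kY/(fY+\n^jY).
\]

(3) Since $\n$ contains the maximal ideal of $k\br{H}$, we may take $s=0$. The subset $P^+KZ/KZ$ of the Bruhat--Tits tree is the half-tree with ends $\Zp\subset\mathbb{P}^1(\Qp)$. It is stable under $H$, and together with its translate by $w=\mat{0}{1}{1}{0}$ it covers the tree. So $\pi^+$ is $H$-stable, $\pi=\pi^++w\pi^+$, and $Y$ embeds in $(\pi^+)^{\vee}\oplus(w\pi^+)^{\vee}$. By (V2), $(\pi^+)^{\vee}$ is finitely generated over $k\br{X^{p^2}}$, and $X^{p^2}\in\n$. Hence $\gk(\pi^+)^{\vee}\leq1$. The same holds for $(w\pi^+)^{\vee}$, because $w$ normalizes $H$.
\end{proof}

\subsection{Banach space representations}
All Banach space representations of $G$ below are admissible and unitary. A non-zero one has a closed absolutely irreducible subrepresentation after a finite extension of scalars, by noetherianity of its dual and \cite[Corollary 3.14]{DS}. If $\Pi$ is absolutely irreducible and $\Theta$ is an invariant open bounded lattice in it, then $\Theta/\varpi$ has finite length \cite[Theorem 1.4]{CDP}. One puts $\V(\Pi)=(\varprojlim\V(\Theta/\varpi^n))[1/p]$, so that $\V(\Pi/\Theta)$ is the quotient of $\V(\Pi)$ by a lattice.

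For a continuous character $\chi:\Qp^{\times}\to\O^{\times}$, consider the continuous induction
\[
I(\chi)=\Ind_B^G(\zeta\varepsilon\chi^{-1}\otimes\chi\varepsilon^{-1}).
\]
It is absolutely irreducible if $\chi^2\neq\zeta\varepsilon^2$. Otherwise its only non-zero proper closed subrepresentation is a character \cite[\S5.3]{Eme06}. Let $\Pi(\chi)$ be its irreducible quotient. The next theorem is what we use of the $p$-adic local Langlands correspondence.

\begin{thm}\label{thm:pLL}\hfill
\begin{enumerate}
\item The functor $\V$ is a bijection from the absolutely irreducible Banach space representations that are not characters to the absolutely irreducible representations $\rho$ of $\GQp$ of dimension one or two. We write $\rho\mapsto\Pi(\rho)$ for its inverse. In dimension one this agrees with the notation above.
\item If $r$ is regular de Rham and not exceptional, then $\Pi(r^+)$ contains $\pila(r)$.
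\item If $r$ has a principal series type, then $\Pi(r^+)$ is the universal unitary completion of $\pila(r)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is \cite[Theorem 1.1, Corollary 1.2]{CDP} together with the formula $\V(I(\chi))=\chi$ of \cite{Col}. For irreducible $r$, part (2) is \cite[Theorem 1.3]{CDP}. For reducible $r$, the locally algebraic induction inside $I(r^+)$ is $\pila(r)$, unless $I(r^+)$ is reducible, in which case its Steinberg quotient is $\pila(r)$. Part (3) is \cite[Theorem 4.3.1 and \S5.3]{BB} for irreducible $r$ and \cite[Proposition 2.2.1]{BE} for reducible $r$.
\end{proof}

Let $C_{\zeta}(K,E)$ be the space of continuous functions on $K$ with central character $\zeta$. The following is a form of the capture lemma of \cite[\S2]{CDP}.

\begin{lemma}\label{lem:dense}
The subrepresentations of $C_{\zeta}(K,E)$ isomorphic to principal series types span a dense subspace.
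\end{lemma}

\begin{proof}
Fix a principal series type $\sigma_0$, and write $\sigma_0(g)=(c_{ij}(g))$ and $\sigma_0(g)^{-1}=(c'_{ij}(g))$. Let $L$ be the span of the products $fc_{ij}$, with $f$ a regular function on $\PGL_2$. It is a quotient of a sum of representations $\sigma_0\otimes W$ with $W$ algebraic, so it is a sum of principal series types. Any $h\in C_{\zeta}(K,E)$ equals $\sum_j(hc'_{1j})c_{j1}$. Each $hc'_{1j}$ is a continuous function on $K/(K\cap Z)$, hence a uniform limit of regular functions by the Stone--Weierstrass theorem. So $h$ lies in the closure of $L$.
\end{proof}

\section{Galois deformation theory}\label{sec:gal}
\subsection{Local deformation rings}\label{sec:rings}
Fix a continuous $\rbar:\GQp\to\GL_2(k)$. Let $R$ be its universal lifting ring with determinant $\zeta\varepsilon$. We use the following facts.
\begin{enumerate}[label=(R\arabic*)]
\item The ring $R$ is an $\O$-flat domain of dimension $7$ \cite[Theorem 1.5]{BIP}. This holds for every $\O$, so $R$ is \emph{geometrically integral}: it remains a domain after any finite extension of $E$.
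\item The lifts of type $\sigma$ are cut out by a reduced $\O$-flat quotient $R(\sigma)$, which is zero or equidimensional of dimension $5$. If $\sigma$ is crystalline, then $R(\sigma)[1/p]$ is regular and carries a $\varphi$-module interpolating $D_{\mathrm{cris}}$. Its points in finite $E$-algebras are the crystalline lifts with the given weights \cite{Kis08}.
\item A completed tensor product of reduced $\O$-flat complete local noetherian $\O$-algebras with residue field $k$ is reduced, and is flat over each factor. If the components of the factors are geometrically integral, then their products are geometrically integral and are the components of the tensor product (cf.\ \cite[Lemma 3.3]{BLGHT}).
\end{enumerate}

\begin{lemma}\label{lem:generic}
The exceptional points of $\Spec R(\sigma)[1/p]$ lie in a nowhere dense closed subset.
\end{lemma}

\begin{proof}
There are none unless $\tau$ is scalar. After a twist we may assume that $\tau$ is trivial, and by equidimensionality that $\sigma$ is crystalline. The determinant of $\varphi$ is then constant, and its trace $a\in R(\sigma)[1/p]$ takes finitely many values at the exceptional points. So it is enough to show that $da\neq0$ at every point $x$.

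By weak admissibility and regularity, $\varphi$ is not a scalar on $D=D_{\mathrm{cris}}(r_x)$. Choose $u\in\End(D)$ with $\tr u=0$ and $\tr(\varphi u)\neq0$. Give $D\otimes E_x[t]/(t^2)$ the constant filtration and the Frobenius $\varphi(1+tu)$. As an extension of $D$ by itself, it is admissible. It defines a crystalline deformation of $r_x$ with the same determinant, and so a tangent vector on which $da$ does not vanish.
\end{proof}

\subsection{Approximation of ordinary representations}
\begin{prop}\label{prop:approx}
Let $r:\GQp\to\GL_2(\O)$ be a lift of $\rbar$ which is regular de Rham, reducible over $E$ and not exceptional. Then $r$ is a uniform limit of lifts $r_n:\GQp\to\GL_2(\O)$ of $\rbar$ with exact sequences
\[
0\to\chi_{1,n}\to r_n\otimes E\to\chi_{2,n}\to0
\]
such that:
\begin{enumerate}
\item $\chi_{1,n}$ tends uniformly to $r^+$;
\item $\chi_{1,n}$ and $\chi_{2,n}$ are de Rham, and the weight of $\chi_{2,n}$ exceeds that of $\chi_{1,n}$ by at least $2$;
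\item $r_n$ is not de Rham.
\end{enumerate}
\end{prop}

\begin{proof}
In a suitable basis of $E^2$ we have $r=\mat{\chi_1}{\chi_2c}{0}{\chi_2}$, where $\chi_1=r^+$ and $c$ is a cocycle with values in $E(\chi)$, $\chi=\chi_1\chi_2^{-1}$.

There is a continuous homomorphism $\delta:\GQp\to E$ which equals $\log\varepsilon$ on inertia and satisfies $\delta\cup c=0$. Indeed, if $\chi\neq\varepsilon$, then $H^2(\GQp,E(\chi))=0$ and we take $\delta=\log\varepsilon$. If $\chi=\varepsilon$, then the class of $c$ is not crystalline, since $r$ is not exceptional. By Tate duality it pairs non-trivially with a non-zero unramified homomorphism, and we add a suitable multiple of the latter to $\log\varepsilon$.

Choose a positive multiple $m$ of $2(p-1)$ such that $m\delta$ has values in $p^2\O$. Put
\[
\kappa=\exp(-mt\delta):\GQp\to\O\br{t}^{\times},\qquad T=\O\br{t}(\chi\kappa^2),\qquad Q=H^2(\GQp,T)[1/p].
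\]
By Tate duality, $Q$ is the quotient of the principal ideal domain $\O\br{t}[1/p]$ by the elements $\chi\kappa^2\varepsilon^{-1}(g)-1$. As $\delta\neq0$, they are not all divisible by $t^2$. Hence $Q[t]\to Q/tQ$ is injective. The obstruction to lifting the class of $c$ to $H^1(\GQp,T)[1/p]$ lies in $Q[t]$, and its image in $Q/tQ\subset H^2(\GQp,E(\chi))$ is $\pm2m\,\delta\cup c=0$. So the class lifts. Coboundaries lift too, so $c$ is the value at $t=0$ of a cocycle $\tilde{c}$ with values in $p^{-b}T$ for some $b$.

Let $\kappa_n$ and $c_n$ be the values of $\kappa$ and $\tilde{c}$ at $t=p^n$. Then $\kappa_n\to1$ and $c_n\to c$ uniformly, and $\kappa_n=\varepsilon^{-mp^n}$ on inertia. The Euler characteristic formula gives $H^1(\GQp,E(\chi\kappa_n^2))\neq0$. After adding to $c_n$ a cocycle with values in $p^n\O$, we may therefore assume that it is not a coboundary. Put
\[
\chi_{1,n}=\chi_1\kappa_n,\qquad\chi_{2,n}=\chi_2\kappa_n^{-1},\qquad r_n=\begin{pmatrix}\chi_{1,n}&\chi_{2,n}c_n\\0&\chi_{2,n}\end{pmatrix}.
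\]
Then $\det r_n=\det r$ and $r_n\to r$ uniformly. So in the original basis $r_n$ is integral and lifts $\rbar$ for large $n$. Properties (1) and (2) hold for large $n$, and (3) follows from $(*)$.
\end{proof}

\section{The patching argument}\label{sec:patch}
In this section $p=2$. We recall the objects in Theorem \ref{thm:A}, in the setting of \cite[\S4]{TunB}, and prove two lemmas on quaternionic forms.

\subsection{Quaternionic forms and the patched module}\label{sec:patched}
Let $F$ be a totally real field in which $p$ splits completely. Let $D$ be a totally definite quaternion algebra over $F$ whose set $\Sigma$ of finite ramified places contains no place above $p$. Fix a locally algebraic character $\psi:\Aft/F^{\times}\to\O^{\times}$ and an auxiliary place $v_1$. The tame level $U^p$ is the pro-$v_1$ Iwahori subgroup at $v_1$ and is maximal elsewhere; $v_1$ is chosen to make it sufficiently small. For $v\in\Sigma$ an unramified square root $\gamma_v$ of $\psi|_{F_v^{\times}}$ is fixed, and $U_v=D_v^{\times}$ acts on forms through $\gamma_v$ and the reduced norm, as in \cite{KW}. Let $S_{\psi}(U^p,\O)$ be the space of continuous $\O$-valued forms on $D^{\times}\backslash(D\otimes\Af)^{\times}$ of this level and central character $\psi$. Write $G_p$, $K_p$, $Z_p$ for the products of $G$, $K$, $Z$ over the places above $p$. At each such place $\zeta$ is the restriction of $\psi$. A type of $K_p$ is a tensor product $\sigma=\otimes_{v|p}\sigma_v$ of types.

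Let $S=\Sigma\cup\{v_1\}\cup\{v\mid p\infty\}$. Let $\m$ be a maximal ideal of the algebra generated on this space by the Hecke operators away from $S$ and by $\mathbf{U}_{\varpi_{v_1}}$. We assume that the associated $\rhobar:G_F\to\GL_2(k)$ has non-solvable image, is unramified at the finite places not above $p$, and has distinct Frobenius eigenvalues at $v_1$. Put $\Rloc=\hat{\bigotimes}_{v\in S}R_v$, where the $R_v$ are the following lifting rings with fixed determinant.
\begin{itemize}
\item For $v|p$, $R_v$ is the unrestricted ring of Sect.~\ref{sec:rings}.
\item For $v|\infty$ it classifies odd lifts, and for $v\in\Sigma$ extensions of $\gamma_v$ by $\gamma_v(1)$. These rings are $\O$-flat and geometrically integral \cite[\S3]{KW}.
\item $R_{v_1}$ is the unrestricted ring. As $p=2$, the place $v_1$ is a Taylor--Wiles place. Let $\Delta$ be the $2$-part of $k(v_1)^{\times}$. Every lift is a sum of two characters, and the one singled out by $\mathbf{U}_{\varpi_{v_1}}\bmod\m$, restricted to inertia, makes $R_{v_1}$ a power series ring over $\O[\Delta]$ \cite[Lemma 2.44]{DDT}. So the components of $R_{v_1}$ are indexed by the characters $\xi$ of $\Delta$, and they are disjoint after inverting $p$. On forms localized at $\m$, the resulting action of $\Delta$ is that of the diamond operators.
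\end{itemize}

Patching gives $\Rloc$-algebras $\Rinv\subset\Rinf$, a map to $\Rinf$ from a ring $\Oinf=\O\br{u_1,\dots,u_s}$, and a compact $\Rinf[G_p]$-module $\Minf$. For a type $\sigma$, put $\Minf(\sigma^{\circ})=\sigma^{\circ}\otimes_{\O\br{K_p}}\Minf$. Let $\Rinf(\sigma)$ and $\Rinv(\sigma)$ be obtained by base change along the maps $R_v\to R_v(\sigma_v)$. The construction has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $\Rinv$ is a power series ring over $\Rloc$, of dimension $s+1+2[F:\Q]$, and $\Rinf$ is finite free over it. A finite group of quadratic twists acts compatibly on $\Rinf$ and $\Minf$, commuting with $\Rinv$ and $G_p$. It is transitive on the fibres of $\Spec\Rinf\to\Spec\Rinv$.
\item $\Minf$ is finitely generated over $\Oinf\br{K_p}$, and is projective among compact $\Oinf\br{K_p}$-modules with its central character.
\item Let $\fa=(u_1,\dots,u_s)$. Then $\Minf/\fa\Minf\cong S_{\psi}(U^p,\O)_{\m}^d$, compatibly with $G_p$ and with a surjection from $\Rinf/\fa\Rinf$ to the global deformation ring.
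\item $\Rinf$ acts on $\Minf(\sigma^{\circ})$ through $\Rinf(\sigma)$. If $\sigma_v$ is a principal series type, then $\End_G(\cInd_K^G\sigma_v)$ acts on $\Minf(\sigma^{\circ})[1/p]$ through the map to $R_v(\sigma_v)[1/p]$ that interpolates the classical local Langlands correspondence.
\end{enumerate}
Property (P1) is the $2$-adic patching of \cite[\S9]{KW}; see also \cite[Lemmas 3.3 and 3.4]{Pas16}. The others are inherited from finite level, where (P2) is the freeness of spaces of forms over group rings and (P4) is classical local-global compatibility. See \cite[Proposition 2.10, Corollary 2.11, Lemma 4.18, Theorem 4.19]{CEG} and \cite[\S3]{GN}. They are transcribed to quaternionic forms in \cite[\S\S4, 5.2]{TunB}. None of them involves the $p$-adic correspondence or says which components lie in the support.

\subsection{Two lemmas on quaternionic forms}
\begin{lemma}\label{lem:ihara}
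For $\p|p$, the group $\SL_2(F_{\p})$ fixes no non-zero vector of $\Minf^{\vee}$.
\end{lemma}

\begin{proof}
Otherwise it fixes one killed by $(\varpi,\fa)$. By (P3), this is a non-zero mod $\varpi$ form localized at $\m$. By strong approximation, a form fixed by $\SL_2(F_{\p})$ factors through the reduced norm. Then $\rhobar$ is reducible, contrary to our assumption.
\end{proof}

\begin{lemma}\label{lem:v1}
For each character $\xi$ of $\Delta$, there is a type $\sigma$ such that the support of $\Minf(\sigma^{\circ})[1/p]$ has a point over the component $\xi$ of $R_{v_1}$.
\end{lemma}

\begin{proof}
Choose an irreducible algebraic representation $W$ of $G_p$ and an open pro-$p$ subgroup $U_p\subset K_p$ such that $U_p\cap Z_p$ acts on $W$ by $\psi$ and $U_pZ_p/Z_p$ is torsion-free. Put $U=U^pU_p$, and let $U'$ be obtained from $U$ by putting the Iwahori subgroup at $v_1$. For every $g$, the group $(D^{\times}\cap gU'\Aft g^{-1})/F^{\times}$ is finite and embeds in a conjugate of $U_pZ_p/Z_p$, so it is trivial. Hence $\Delta$ acts freely on the finite set $D^{\times}\backslash(D\otimes\Af)^{\times}/U\Aft$, and
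\[
L=\Hom_{U_p}(W^{\circ},S_{\psi}(U^p,\O))
\]
is free over the local ring $\O[\Delta]$. So is its direct summand $L_{\m}$. Moreover $L_{\m}\neq0$, because $S_{\psi}(U^p,\O)^d_{\m}$ is non-zero and projective and $U_p$ is pro-$p$.

After enlarging $E$, there is thus an eigenform in $L_{\m}$ on which $\Delta$ acts by $\xi$. The local components at $p$ of its automorphic representation are infinite-dimensional, since $\rhobar$ is irreducible. So their tensor product with $W$ contains a type $\sigma$, and (P3) gives the required point.
\end{proof}

\begin{rmk}
One may prefer to take level $\O_{D_v}^{\times}$ at $v\in\Sigma$ and allow both square roots $\gamma_v$. Then $R_v$ has two components, told apart by the action of a uniformizer of $D_v$. The same proof reaches both, after adjoining to $\Delta$ the group $D_v^{\times}/F_v^{\times}\O_{D_v}^{\times}$ of order $2$. Nothing else below changes.
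\end{rmk}

\section{Patching and $p$-adic local Langlands correspondence}\label{sec:pLL}
\subsection{The patched module at one place}\label{sec:axioms}
Let $p$ be arbitrary and $R$ as in Sect.~\ref{sec:rings}. Let $A'$ be a reduced $\O$-flat complete local noetherian $\O$-algebra with residue field $k$. Put $A=R\ctimes A'$ and $A(\sigma)=R(\sigma)\ctimes A'$. Let $M$ be a compact $\O$-module with commuting continuous actions of $A$, of $\Oinf=\O\br{u_1,\dots,u_s}$ and of $G$, such that $M^{\vee}$ has central character $\zeta$. Put $M(\sigma^{\circ})=\sigma^{\circ}\otimes_{\O\br{K}}M$. A point $y$ of $A$ gives a lift $r_y$ of $\rbar$ and a representation
\[
\Pi_y=\Homc_A(M,E_y),\qquad\text{with}\qquad\Hom_K(\sigma,\Pi_y)=\Homc_A(M(\sigma^{\circ}),E_y).
\]
We assume the following, over $E$ and over its finite extensions.
\begin{enumerate}[label=(M\arabic*)]
\item $\dim A=s+3$, and $M$ is finitely generated over $A\br{K}$. As an $\Oinf\br{K}$-module, $M$ is a direct summand of a finite sum of copies of $\Oinf\ctimes C_{\zeta}(K,\O)^d$.
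\item For every type $\sigma$, the ring $A$ acts on $M(\sigma^{\circ})$ through $A(\sigma)$.
\item If $\sigma$ is a principal series type and $y$ is a point of $A(\sigma)$, then every $K$-map $\sigma\to\Pi_y$ extends to a $G$-map $\pila(r_y)\to\Pi_y$.
\item $(M^{\vee})^{\SL_2(\Qp)}=0$.
\end{enumerate}
We also fix a minimal prime $\q$ of $A'$ such that $A'/\q$ is geometrically integral and the localization $M_{\q}$ is non-zero.

By (M1), $M$ is finite free over the local ring $\Oinf\br{H}$, and $\Pi_y$ is an admissible unitary Banach space representation. The module $M(\sigma^{\circ})$ is finite over $A$ and finite free over $\Oinf$. In particular, $y$ is in its support if and only if $\Hom_K(\sigma,\Pi_y)\neq0$. By (M4), $\Pi_y$ contains no character of $G$.

\begin{lemma}\label{lem:ass}
Every associated prime of $M(\sigma^{\circ})$ is a minimal prime of $A(\sigma)$.
\end{lemma}

\begin{proof}
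The commutative ring generated by $A$ and $\Oinf$ in $\End(M(\sigma^{\circ}))$ is finite over each of them. An associated prime over this ring meets $\Oinf$ in zero, so it has dimension $s+1$. The associated primes over $A$ are the contractions of these, and $\dim A(\sigma)=\dim A-2=s+1$.
\end{proof}

\subsection{Finiteness}
The representation $M^{\vee}$ is the union of the admissible representations $(M/\m_A^nM)^{\vee}$, so it is locally finite. For an $A[G]$-stable closed subquotient $Y$ of $M$, put $\cV(Y)=\V(Y^{\vee})^{\vee}$. This is a compact $A$-module, and $\cV$ is exact, covariant and $A$-linear. In particular $\cV(Y/IY)=\cV(Y)/I\cV(Y)$ for every ideal $I$ of $A$.

Let $\cE$ be the image of the map $A[\GQp]\to M_2(A)$ given by the universal lift. It is a finite $A$-module, since $A$ is noetherian.

\begin{prop}\label{prop:E}
The action of $A[\GQp]$ on $\V(M^{\vee})$ factors through $\cE$.
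\end{prop}

\begin{proof}
Let $0\neq m\in M$. By (M1), $M$ embeds $K$-equivariantly in a product of copies of $C_{\zeta}(K,\O)^d$. So Lemma \ref{lem:dense} gives a principal series type $\sigma$ and a vector $v\in\sigma^{\circ}$ with $v\otimes m\neq0$ in $M(\sigma^{\circ})[1/p]$. The ring $A(\sigma)[1/p]$ is reduced and Jacobson. By Lemma \ref{lem:ass}, $M(\sigma^{\circ})[1/p]$ embeds in a finite sum of quotients of this ring by minimal primes. Hence $v\otimes m$ is non-zero in the fibre at some point $y$. This means that the image of some $K$-map $\sigma\to\Pi_y$ does not annihilate $m$. By (M3) and Theorem \ref{thm:pLL}(3), the map extends to a continuous $G$-map $\Pi(r_y^+)\to\Pi_y$.

Choose an invariant open bounded lattice $\Theta\subset\Pi(r_y^+)$ that is sent into $\Homc_A(M,\O_y)$. Identifying $\O_y^{\vee}$ with $E_y/\O_y$, we get an $A[G]$-linear map
\[
\Pi(r_y^+)/\Theta=\Theta\otimes_{\O_y}\O_y^{\vee}\longrightarrow M^{\vee}
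\]
whose image does not annihilate $m$. Here $A$ acts on the source through $y$. By Pontryagin duality, the images of these maps span $M^{\vee}$ as $m$ varies. So $\V(M^{\vee})$ is a quotient of a direct sum of modules $\V(\Pi(r_y^+)/\Theta)$. Each of these is a quotient of $r_y^+\subset r_y$, and so is an $\cE$-module.
\end{proof}

\begin{corollary}\label{cor:finite}
The $A$-module $\cV(M)$ is finitely generated.
\end{corollary}

\begin{proof}
The representation $\pi=(M/\m_AM)^{\vee}$ is admissible, and $\pi^{\SL_2(\Qp)}=0$ by (M4). So $\V(\pi)$ has finite socle, by Proposition \ref{prop:socle}(1). It is a module over the finite ring $\cE/\m_A\cE$, so it embeds in the injective hull of its socle over that ring, which is finite. Thus $\cV(M)/\m_A\cV(M)$ is finite, and we conclude by the topological Nakayama lemma.
\end{proof}

\subsection{Non-vanishing of the fibres}
\begin{prop}\label{prop:nonzero}
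We have $\Pi_y\neq0$ for every point $y$ of $A/\q A$.
\end{prop}

\begin{proof}
Let $M'\subset M$ be the submodule killed by $\q$. As $A'$ is reduced, there is an $a\in A'-\q$ with $a\q=0$. Then $M'$ contains $aM$, which is non-zero because $M_{\q}\neq0$. The quotient $M/M'$ is $\varpi$-torsion-free. So $M'/\varpi M'$ is a non-zero submodule of the free $\Lambda$-module $M/\varpi M$, and Lemma \ref{lem:gk}(1) gives
\begin{equation}\label{eq:gk}
\gk(M'/\varpi M')=s+3.
\end{equation}
By noetherianity, $M'$ is finitely generated over $A\br{K}$, and $\cV(M')\subset\cV(M)$ is finitely generated over $A$.

By (R1) and (R3), $A/\q A$ is a domain, of dimension at most $s+3$. Suppose that it does not act faithfully on $M'$. Then $A/\Ann M'$ is $\O$-flat of dimension at most $s+2$. So there are $f_1,\dots,f_{s+1}\in\m_A$ which together with $\varpi$ generate an open ideal of it. Put
\[
Y=M'/(\varpi,f_1,\dots,f_{s+1})M'.
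\]
Then $Y^{\vee}$ is admissible and $\cV(Y)$ is finite. By Proposition \ref{prop:socle}(2), $Y^{\vee}$ has finite length. Parts (2) and (3) of Lemma \ref{lem:gk} now give $\gk(M'/\varpi M')\leq(s+1)+1$, which contradicts \eqref{eq:gk}. So $M'$ is a faithful $A/\q A$-module.

If $b\in A$ kills $\cV(M')$, then $\cV(bM')=0$, and $H$ acts trivially on $bM'$ by (V1). A free $\Oinf\br{H}$-module has no non-zero $H$-invariants, so $bM'=0$. Hence $\cV(M')$ is also faithful over $A/\q A$, and $y$ lies in the support of the finite module $\cV(M)$.

Put $M_y=M/(\ker y)M$. By Nakayama's lemma, no power of $p$ kills $\cV(M_y)$, and so none kills $M_y$. Since $M_y$ is noetherian over $\O\br{K}$, its torsion is bounded, and it has a non-zero compact $\O$-torsion-free quotient. Therefore $\Pi_y\neq0$.
\end{proof}

\begin{corollary}\label{cor:sub}
Let $y$ be a point of $A/\q A$ such that the Jordan--H\"older factors of $r_y\otimes E_y$ are absolutely irreducible. Then $\Pi_y$ contains $\Pi(\rho)$ for one of these factors $\rho$.
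\end{corollary}

\begin{proof}
Spaces of homomorphisms commute with finite extensions of scalars, so we may enlarge $E_y$. Then $\Pi_y$ has a closed absolutely irreducible subrepresentation. This is not a character, so it is $\Pi(\rho)$ for some absolutely irreducible $\rho$. The quotient of $\Pi(\rho)$ by its unit ball embeds in a finite sum of copies of $M^{\vee}$. By Proposition \ref{prop:E}, $\rho$ is a simple module over $\cE_y=\cE\otimes_{A,y}E_y$.

The Cayley--Hamilton identity $e^2=\tr(e)e-\det(e)$ holds in $\cE$, and so in $\cE_y$. Thus every element of the kernel of $\cE_y\to M_2(E_y)$ has square zero, and this ideal kills every simple module. So $\rho$ is a simple module over the image of $\cE_y$ in $M_2(E_y)$. That algebra acts faithfully on $r_y\otimes E_y$, so all its simple modules occur in $r_y\otimes E_y$.
\end{proof}

\subsection{De Rham points}
\begin{proof}[Proof of Theorem \ref{thm:B}]
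If $r_y$ is absolutely irreducible, the theorem is Corollary \ref{cor:sub}. Suppose that it is reducible. To lighten the notation, extend scalars so that $\O_y=\O$.

Take a sequence $r_n\to r_y$ as in Proposition \ref{prop:approx}. Let $y_n:A/\q A\to\O$ be the point given by $r_n$ on $R$ and by $y$ on $A'$. By Corollary \ref{cor:sub}, $\Pi_{y_n}$ contains $\Pi(\chi_{1,n})$ or $\Pi(\chi_{2,n})$.

The split representation $r_n'=\chi_{1,n}\oplus\chi_{2,n}$ is regular de Rham, with $(r_n')^+=\chi_{2,n}$. It is not exceptional, since its Frobenius slopes differ by at least $2$. By Theorem \ref{thm:pLL}(2), $\Pi(\chi_{2,n})$ contains a type. But $r_n$ is not de Rham, so by (M2) no type occurs in $\Pi_{y_n}$. Hence $\Pi_{y_n}$ contains $\Pi(\chi_{1,n})$.

We now pass to the limit. Let $\Theta_n\subset I(\chi_{1,n})$ and $\Theta\subset I(r_y^+)$ be the lattices of $\O$-valued functions. After scaling, we have $G$-maps
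\[
\phi_n:\Theta_n\to\Homc_{A,y_n}(M,\O)
\]
that are non-zero modulo $\varpi$. The subscript records how $A$ acts on $\O$. For $j\geq1$ put
\[
\Phi_j=\Hom_G\bigl(\Theta/\varpi^j,\ \Homc_{A,y}(M,\O/\varpi^j)\bigr).
\]
This set is finite, because the source is finitely generated and the target is admissible. For $n$ large in terms of $j$, we have $y_n\equiv y$ and $\chi_{1,n}\equiv r_y^+$ modulo $\varpi^j$. Then $\Theta_n/\varpi^j=\Theta/\varpi^j$, and $\phi_n$ reduces to an element of $\Phi_j$ with non-zero image in $\Phi_1$. So the elements of $\Phi_j$ with non-zero image in $\Phi_1$ form an inverse system of non-empty finite sets. An element of its limit is a non-zero continuous $G$-map $I(r_y^+)\to\Pi_y$. As $\Pi_y$ contains no character, this map factors through an embedding of $\Pi(r_y^+)$.
\end{proof}

\begin{corollary}\label{cor:local}
For every type $\sigma$, the support of $M(\sigma^{\circ})$ contains $\Spec(R(\sigma)\ctimes A'/\q)$.
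\end{corollary}

\begin{proof}
The ring $R(\sigma)\ctimes A'/\q$ is flat over $R(\sigma)$. So by Lemma \ref{lem:generic}, its points $y$ with $r_y$ not exceptional are Zariski dense. At such a point, Theorems \ref{thm:pLL}(2) and \ref{thm:B} give
\[
\sigma\subset\pila(r_y)\subset\Pi(r_y^+)\subset\Pi_y.
\]
Thus $y$ lies in the support, which is closed.
\end{proof}

\section{Main results}\label{sec:main}
We return to $p=2$ and to the setting of Sect.~\ref{sec:patched}. The next statement is Theorem \ref{thm:A}.

\begin{thm}\label{thm:main}
For every type $\sigma$ of $K_p$, the support of $\Minf(\sigma^{\circ})$ is $\Spec\Rinf(\sigma)$.
\end{thm}

\begin{proof}
We first check that Sect.~\ref{sec:pLL} applies. Fix $\p|p$ and types $\sigma_v$ at the other places above $p$. Let $M$ be obtained from $\Minf$ by applying $\sigma_v^{\circ}\otimes_{\O\br{\GL_2(\O_{F_v})}}(\cdot)$ at those places, and let $A$ be obtained from $\Rinv$ by replacing $R_v$ with $R_v(\sigma_v)$ there. Suppose that $M\neq0$. By (P1) and (R1)--(R3), $A=R_{\p}\ctimes A'$ with $A'$ reduced and $\O$-flat, and
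\[
\dim A=s+1+2[F:\Q]-2([F:\Q]-1)=s+3.
\]
The rest of (M1) follows from (P2) and the finiteness of $\Rinf$ over $\Rinv$. Condition (M2) is the first half of (P4). Condition (M3) follows from the second half and Frobenius reciprocity. Indeed, for a principal series type the specialization of $\cInd_K^G\sigma_{\p}$ at a character of its Hecke algebra is irreducible, so at the character attached to $r_y$ it is $\pila(r_y)$. Finally $M^{\vee}$ embeds in a finite sum of copies of $\Minf^{\vee}$, so (M4) follows from Lemma \ref{lem:ihara}.

Only finitely many types of $K_p$ occur in what follows, and we take $E$ so large that the components of their deformation rings are geometrically integral. Consider tuples
\[
\bigl((\sigma_v,\cC_v)_{v|p},\ \xi\bigr),
\]
where $\sigma_v$ is a type, $\cC_v$ is a component of $R_v(\sigma_v)$ and $\xi$ is a character of $\Delta$. By (R3), the tuples with given $\sigma=\otimes\sigma_v$ index the components of $\Rinv(\sigma)$. Call a tuple \emph{automorphic} if its component lies in the support of $\Minf(\sigma^{\circ})$ over $\Rinv(\sigma)$.

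By Lemmas \ref{lem:v1} and \ref{lem:ass}, every $\xi$ belongs to some automorphic tuple. Given an automorphic tuple and a place $\p|p$, form $M$ and $A'$ as above. The entries away from $\p$ define a minimal prime $\q$ of $A'$. We have $M_{\q}\neq0$, because $M(\sigma_{\p}^{\circ})$ is a quotient of a finite sum of copies of $M$ and has a prime above $\q$ in its support. By Corollary \ref{cor:local}, the tuple remains automorphic when $(\sigma_{\p},\cC_{\p})$ is replaced by any other pair. Doing this at each place above $p$ in turn, we see that all tuples are automorphic.

So the support of $\Minf(\sigma^{\circ})$ in $\Spec\Rinf(\sigma)$ maps onto $\Spec\Rinv(\sigma)$. It is stable under the group of quadratic twists, which is transitive on the fibres by (P1). Hence it is all of $\Spec\Rinf(\sigma)$.
\end{proof}

\begin{corollary}
Let $\rho:G_F\to\GL_2(\O)$ be a lift of $\rhobar$ with the fixed determinant, unramified outside $S$, which defines a point of $R_v$ for every $v\in S$. If $\rho$ is regular de Rham at every place above $p$, then it comes from a Hilbert modular form.
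\end{corollary}

\begin{proof}
For a suitable $\sigma$, the lift gives a point of $\Rinf(\sigma)/\fa\Rinf(\sigma)$. By Theorem \ref{thm:main} and Nakayama's lemma, this point is in the support of $\Minf(\sigma^{\circ})/\fa\Minf(\sigma^{\circ})$. By (P3), that module is dual to the space $\Hom_{K_p}(\sigma^{\circ},S_{\psi}(U^p,\O)_{\m})$ of classical forms. We conclude by the Jacquet--Langlands correspondence.
\end{proof}

The Breuil--M\'ezard conjecture for $\Q_2$ and the $2$-adic case of the theorem quoted in the introduction are deduced from Theorem \ref{thm:main} in \cite[\S8]{TunB}, by the standard globalization and base change reductions. Those deductions apply unchanged, and we do not repeat them.

\begin{thebibliography}{BLGHT11}

\bibitem[BLGHT11]{BLGHT} T.~Barnet-Lamb, D.~Geraghty, M.~Harris and R.~Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

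\bibitem[BB10]{BB} L.~Berger and C.~Breuil, \emph{Sur quelques repr\'esentations potentiellement cristallines de $\GL_2(\Qp)$}, Ast\'erisque \textbf{330} (2010).

\bibitem[BK90]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[BIP23]{BIP} G.~B\"ockle, A.~Iyengar and V.~Pa\v{s}k\=unas, \emph{On local Galois deformation rings}, Forum Math. Pi \textbf{11} (2023); arXiv:2110.01638.

\bibitem[BE10]{BE} C.~Breuil and M.~Emerton, \emph{Repr\'esentations $p$-adiques ordinaires de $\GL_2(\Qp)$ et compatibilit\'e local-global}, Ast\'erisque \textbf{331} (2010).

\bibitem[BM02]{BM} C.~Breuil and A.~M\'ezard, \emph{Multiplicit\'es modulaires et repr\'esentations de $\GL_2(\Zp)$ et de $\Gal(\overline{\Q}_p/\Qp)$ en $\ell=p$}, with an appendix by G.~Henniart, Duke Math. J. \textbf{115} (2002).

\bibitem[CEG+16]{CEG} A.~Caraiani, M.~Emerton, T.~Gee, D.~Geraghty, V.~Pa\v{s}k\=unas and S.~W.~Shin, \emph{Patching and the $p$-adic local Langlands correspondence}, Camb. J. Math. \textbf{4} (2016).

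\bibitem[Col10]{Col} P.~Colmez, \emph{Repr\'esentations de $\GL_2(\Qp)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque \textbf{330} (2010).

\bibitem[CD14]{CD} P.~Colmez and G.~Dospinescu, \emph{Compl\'et\'es universels de repr\'esentations de $\GL_2(\Qp)$}, Algebra Number Theory \textbf{8} (2014).

\bibitem[CDP14]{CDP} P.~Colmez, G.~Dospinescu and V.~Pa\v{s}k\=unas, \emph{The $p$-adic local Langlands correspondence for $\GL_2(\Qp)$}, Camb. J. Math. \textbf{2} (2014); arXiv:1310.2235.

\bibitem[DDT97]{DDT} H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's last theorem}, Elliptic curves, modular forms and Fermat's last theorem, Int. Press, 1997.

\bibitem[DDMS99]{DDMS} J.~Dixon, M.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem[DS13]{DS} G.~Dospinescu and B.~Schraen, \emph{Endomorphism algebras of admissible $p$-adic representations of $p$-adic Lie groups}, Represent. Theory \textbf{17} (2013).

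\bibitem[Eme06]{Eme06} M.~Emerton, \emph{A local-global compatibility conjecture in the $p$-adic Langlands programme for $\GL_{2/\Q}$}, Pure Appl. Math. Q. \textbf{2} (2006).

\bibitem[Eme08]{Eme08} M.~Emerton, \emph{On a class of coherent rings, with applications to the smooth representation theory of $\GL_2(\Qp)$ in characteristic $p$}, preprint, 2008.

\bibitem[Eme10]{Eme10} M.~Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups I}, Ast\'erisque \textbf{331} (2010).

\bibitem[Eme11]{Eme11} M.~Emerton, \emph{Local-global compatibility in the $p$-adic Langlands programme for $\GL_{2/\Q}$}, preprint, 2011.

\bibitem[EP20]{EP} M.~Emerton and V.~Pa\v{s}k\=unas, \emph{On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, J. \'Ec. polytech. Math. \textbf{7} (2020).

\bibitem[FM95]{FM} J.-M.~Fontaine and B.~Mazur, \emph{Geometric Galois representations}, Elliptic curves, modular forms and Fermat's last theorem, Int. Press, 1995.

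\bibitem[GN22]{GN} T.~Gee and J.~Newton, \emph{Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[GS93]{GS} R.~Greenberg and G.~Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. \textbf{111} (1993).

\bibitem[HT15]{HT} Y.~Hu and F.~Tan, \emph{The Breuil--M\'ezard conjecture for non-scalar split residual representations}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem[KW09]{KW} C.~Khare and J.-P.~Wintenberger, \emph{Serre's modularity conjecture (II)}, Invent. Math. \textbf{178} (2009).

\bibitem[Kis08]{Kis08} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[Kis09]{Kis09} M.~Kisin, \emph{The Fontaine--Mazur conjecture for $\GL_2$}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem[Ope26]{OAI} OpenAI, \emph{Fontaine--Mazur modularity at the prime $2$}, preprint, 2026, \url{https://github.com/openai/math}.

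\bibitem[Pan22]{Pan} L.~Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. \textbf{35} (2022).

\bibitem[Pa\v{s}07]{Pas07} V.~Pa\v{s}k\=unas, \emph{On the restriction of representations of $\GL_2(F)$ to a Borel subgroup}, Compos. Math. \textbf{143} (2007).

\bibitem[Pa\v{s}15]{Pas15} V.~Pa\v{s}k\=unas, \emph{On the Breuil--M\'ezard conjecture}, Duke Math. J. \textbf{164} (2015).

\bibitem[Pa\v{s}16]{Pas16} V.~Pa\v{s}k\=unas, \emph{On $2$-dimensional $2$-adic Galois representations of local and global fields}, Algebra Number Theory \textbf{10} (2016).

\bibitem[Pa\v{s}22]{Pas22} V.~Pa\v{s}k\=unas, \emph{On some consequences of a theorem of J.~Ludwig}, J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[PT21]{PT} V.~Pa\v{s}k\=unas and S.-N.~Tung, \emph{Finiteness properties of the category of mod $p$ representations of $\GL_2(\Qp)$}, Forum Math. Sigma \textbf{9} (2021).

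\bibitem[Tho26]{Tho} J.~A.~Thorne, \emph{Towards the Fontaine--Mazur conjecture for $\GL(2)$}, arXiv:2608.07186.

\bibitem[Tun19]{TunB} S.-N.~Tung, \emph{On the modularity of $2$-adic potentially semi-stable deformation rings}, arXiv:1908.06174.

\bibitem[Tun21]{TunA} S.-N.~Tung, \emph{On the automorphy of $2$-dimensional potentially semistable deformation rings of $\GQp$}, Algebra Number Theory \textbf{15} (2021); arXiv:1803.07451.

\end{thebibliography}

\end{document}
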